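\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\overline{\Omega}}

\title{A Fisher--KPP model with a fast diffusion line:\\ persistence in arbitrary media\\ and the shape of invasion in periodic ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the road-field model, in which a population reproduces in a half-plane and travels along its boundary. For a static periodic medium with constant exchange rates, Affili proved that the sign of a generalised principal eigenvalue decides between extinction and convergence to a unique steady state. We prove this alternative without any periodicity. We also find its exact range: for periodic exchange rates, it holds for every reaction term if and only if the climate is static and the two rates are proportional. For compactly supported data, the eigenvalue decides the local behaviour even when these conditions fail. In periodic media, for every climate speed and all periodic exchange rates, we determine the invaded region in every direction by a formula of Freidlin--G\"artner type, in which the Hamiltonian of the road must be truncated. Finally, we show that a road can save a population that would die without it, even in a static climate.
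\end{abstract}

\section{Setting and main results}

Roads, rivers and trade routes carry living organisms much faster than the land around them, and this land is rarely uniform. In this paper we consider a population which lives in a heterogeneous territory bordered by such a line. When does it survive? Which region does it occupy after a long time? Can the line change its fate?

\subsection{The model}

The field is $\Omega:=\R\times(0,+\infty)$, with points $z=(x,y)$, and the road is its boundary. The densities $u(t,x)$ on the road and $v(t,z)$ in the field solve
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
\partial_t u-D\partial_{xx}u-c\,\partial_x u=\nu(x)v|_{y=0}-\mu(x)u, & x\in\R,\\
\partial_t v-d\Delta v-c\,\partial_x v=f(z,v), & z\in\Omega,\\
-d\,\partial_y v|_{y=0}=\mu(x)u-\nu(x)v|_{y=0}, & x\in\R.
\end{array}\right.
\end{equation}
Here $D,d>0$, and $c\in\R$ is the speed of a climate shift, in whose frame the system is written. The exchange rates $\mu,\nu$ are Lipschitz continuous and lie between two positive constants.

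We write $f(z,s)=s\,g(z,s)$ and $a(z):=g(z,0)=f_v(z,0)$. The function $g$ is continuous on $\cO\times[0,+\infty)$. On bounded intervals of $s$, $g$ is bounded and $f$ is Lipschitz in $s$, uniformly in $z$. We make the usual KPP and saturation hypotheses:
\begin{equation}\label{kpp}
s\mapsto g(z,s)\ \text{is strictly decreasing},\qquad g(\cdot,S)\le0\ \text{ for some } S>0.
\end{equation}
For the sole purpose of keeping solutions bounded, we also assume that at least one of the following holds:
\begin{equation}\label{tech}
\mu/\nu \text{ is constant;}\qquad \mu,\nu\text{ are $\ell$-periodic;}\qquad \lim_{s\to+\infty}\sup_z g(z,s)=-\infty .
\end{equation}
These hypotheses are in force throughout. Initial data are continuous, bounded, nonnegative and not identically zero. Stationary solutions of \eqref{sys} are always understood to be bounded.

\begin{definition}
\emph{Extinction} occurs if every solution tends to $(0,0)$ uniformly as $t\to+\infty$. \emph{Persistence} occurs if every solution tends locally uniformly to a positive stationary solution.
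\end{definition}

The \emph{linearised system} is \eqref{sys} with $a(z)v$ in place of $f$. A pair $\Phi=(\phi(x),\psi(z))$ is a solution, or a supersolution, \emph{at level} $\lambda$ if $e^{-\lambda t}\Phi$ is one for the linearised system. Following \cite{BDR1}, we set
\[
\lambda_1:=\sup\{\lambda\in\R:\ \text{there is a positive supersolution at level }\lambda\}.
\]

\subsection{State of the art}

The model is due to Berestycki, Roquejoffre and Rossi \cite{BRR1}. In a homogeneous medium, they showed that the road accelerates invasion exactly when $D>2d$, and in \cite{BRR2} they found the asymptotic shape of the invaded region. Henderson and Lam \cite{HL} recovered this shape from a control problem and treated conical fields.

Berestycki, Ducasse and Rossi introduced $\lambda_1$ for constant exchange rates \cite{BDR1}. In \cite{BDR2} they proved that its sign decides survival when the favourable zone is bounded, and they pointed out that the unbounded case was largely open.

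Our starting point is the work of Affili, \cite[Theorems 1.1 and 1.2]{Af} and \cite{Af2}. It concerns $c=0$, constant $\mu,\nu$, and $f=f(x,v)$ periodic in $x$. In that setting, extinction occurs if $\lambda_1\ge0$; persistence occurs, with a unique positive stationary solution, if $\lambda_1<0$; and the outcome is the same as without the road. Two problems are raised in \cite[Section 1.2.3]{Af}: to allow periodic exchange rates, and to study propagation in all directions of the plane.

In periodic media, the spreading speed is known \emph{along the road}, for $c=0$. Giletti, Monsaingeon and Zhou \cite{GMZ} obtained it for periodic exchange rates and homogeneous $f$. Zhang \cite{Zh} obtained it, together with pulsating fronts, for periodic $f$ with $f(x,1)=0$ and $f>0$ for $0<v<1$. To our knowledge, no spreading result in the other directions was available.

For a single equation, the periodic theory goes back to G\"artner and Freidlin \cite{GF} and to Berestycki, Hamel and Roques \cite{BHR}. Rossi and Tough \cite{RT} recently found the sharp dimensions in which the above alternative holds for general self-adjoint scalar equations; in dimension two they build on a maximum principle of Nordmann. They also describe the limit of compactly supported data. Theorems \ref{thm:loc} and \ref{thm:char} below are road-field counterparts of their results, and the first one needs no self-adjointness.

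\subsection{Main results}

\subsubsection{The case of a general $f(x,y,v)$}

Our first result requires no further hypothesis.

\begin{theorem}\label{thm:loc}
Let $(u,v)$ be a solution with compactly supported initial datum.
\begin{enumerate}
\item If $\lambda_1\ge0$, then $(u,v)\to(0,0)$ locally uniformly as $t\to+\infty$.
\item If $\lambda_1<0$, there is a minimal positive stationary solution, and $(u,v)$ converges to it locally uniformly.
\end{enumerate}
\end{theorem}

The next one removes periodicity from \cite[Theorem 1.1]{Af}, and allows $f$ to depend on $y$.

\begin{theorem}\label{thm:char}
Let $c=0$ and let $\mu/\nu$ be constant.
\begin{enumerate}
\item If $\lambda_1\ge0$, every solution tends to $(0,0)$ locally uniformly. Extinction occurs if in addition
\begin{equation}\label{unif}
\inf_{z}\big(a(z)-g(z,s)\big)>0\quad\text{for every }s>0.
\end{equation}
\item If $\lambda_1<0$, persistence occurs and the positive stationary solution is unique.
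\end{enumerate}
\end{theorem}

Condition \eqref{unif} is automatic in the setting of \cite{Af}. It cannot be dropped: for $f=-v^2/(1+|z|^2)$, a constant datum does not decay uniformly. The two structural hypotheses are necessary as well.

\begin{theorem}\label{thm:sharp}
Let $\mu,\nu$ be $\ell$-periodic. If $c\ne0$, or if $\mu/\nu$ is not constant, there is a smooth bounded function $a(z)$, $\ell$-periodic in $x$, such that for $f=v(a-v)$ one has $\lambda_1>0$ and yet a positive stationary solution exists.
\end{theorem}

\subsubsection{The case of a periodic $f(x,v)$}

We call the medium \emph{periodic} if $f$ does not depend on $y$ and $f,\mu,\nu$ are $\ell$-periodic in $x$. The speed $c$ is arbitrary, and $a$ may change sign. For $p\in\R$, let $k(p)$ be the number for which
\[
\partial_tv=d\,\partial_{xx}v+c\,\partial_xv+av
\]
has a solution $e^{-px+k(p)t}\chi_p(x)$ with $\chi_p$ positive and periodic. Let $H(p)$ be the least number for which the linearised system has a supersolution $e^{-px+H(p)t}\Phi$ with $\Phi$ positive and periodic in $x$. Both functions are convex and superlinear, and $H\ge k$; see Section \ref{s:eig}.

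\begin{theorem}\label{thm:per}
In a periodic medium, $\lambda_1=-\min H$. If $H(0)>0$, there is exactly one positive stationary solution $(U,V)$ which is $\ell$-periodic in $x$. Moreover:
\begin{enumerate}
\item if $H(0)\le0$, extinction occurs;
\item if $\min H\le0<H(0)$, neither extinction nor persistence occurs;
\item if $\min H>0$, persistence occurs and $(U,V)$ is the only positive stationary solution.
\end{enumerate}
\end{theorem}

We now describe the invaded region. Let $H(0)>0$. Then the quantities
\[
\xi_+:=\min_{p>0}\frac{H(p)}{p},\qquad \xi_-:=\max_{p<0}\frac{H(p)}{p}
\]
are attained, at points $p_+>0>p_-$. We truncate $H$ along its two tangents through the origin:
\[
G(p):=\begin{cases}\xi_-p&\text{if }p_-\le p\le0,\\ \xi_+p&\text{if }0\le p\le p_+,\\ H(p)&\text{otherwise.}\end{cases}
\]
Then we define
\begin{equation}\label{W}
\W:=\Big\{(x,y)\in\cO:\ px+qy\le\max\{G(p),\,k(p)+dq^2\}\ \text{ for all }(p,q)\in\R^2\Big\}.
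\end{equation}

\begin{theorem}\label{thm:spread}
Let the medium be periodic, with $H(0)>0$, and let $(u,v)$ have compactly supported initial datum. The set $\W$ is compact and convex, and it meets the road in $[\xi_-,\xi_+]$, with $\xi_-<\xi_+$. As $t\to+\infty$, the following hold.
\begin{enumerate}
\item For every $\e>0$, $(u,v)\to(0,0)$ uniformly in $\{z:\operatorname{dist}(z/t,\W)\ge\e\}$.
\item If $k(0)>0$, then $\W$ has nonempty interior, and $(u,v)-(U,V)\to(0,0)$ uniformly in $t\,\mathcal C$, for every compact subset $\mathcal C$ of the interior of $\W$ relative to $\cO$.
\item If $k(0)\le0$, then $\W=[\xi_-,\xi_+]\times\{0\}$, and $(u,v)-(U,V)\to(0,0)$ uniformly for $x/t\in[\xi_-+\e,\xi_+-\e]$ and $y\ge0$, for every $\e>0$.
\end{enumerate}
\end{theorem}

Here statements about $u$ refer to the points $z=(x,0)$. The truncation has a simple meaning. The population first follows the road and then crosses the field. Because of saturation, it cannot store growth during the first stage in order to spend it during the second. This is the mechanism behind the failure of Freidlin's condition (N) for scalar equations \cite{Fr}. In general $G$ cannot be replaced by $H$ in \eqref{W}; see Remark \ref{rem}.

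\subsubsection{Effect of the road}

When $f$ does not depend on $y$, the generalised principal eigenvalue of the equation without the road is
\[
\lambda^0:=\frac{c^2}{4d}+\inf\Big\{\int_\R (d\,\psi'^2-a\psi^2):\ \psi\in C_c^\infty(\R),\ \int_\R\psi^2=1\Big\}.
\]

\begin{theorem}\label{thm:road}
Consider reaction terms which do not depend on $y$.
\begin{enumerate}
\item Let $\mu/\nu$ be constant, and let $c=0$ or $D\le2d$. Then $\lambda_1<0$ if and only if $\lambda^0<0$.
\item Let $\mu,\nu$ be $\ell$-periodic. Suppose that $c=0$ and $\mu/\nu$ is not constant, or that $c\neq0$ and $D>2d$. Then there is a periodic $f$ for which $\lambda^0>0$ and persistence occurs for \eqref{sys}.
\end{enumerate}
\end{theorem}

For $c=0$ and constant rates, the first statement is \cite[Corollary 1.5]{Af}. For $c\ne0$, $D>2d$ and constant rates, a beneficial effect of the road is known from \cite{BRR1,BDR2}. The second statement shows that non-proportional rates produce this effect in a static climate, whatever the value of $D$.

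We do not treat oblique pulsating fronts, nor spreading when $f$ depends on $y$. Theorem \ref{thm:road} does not cover non-proportional rates when $c\ne0$ and $D\le2d$.

\subsection{Organisation of the paper}

Section \ref{s:eig} collects the linear theory. Theorems \ref{thm:loc} and \ref{thm:char} are proved in Section \ref{s:gen}, Theorems \ref{thm:per} and \ref{thm:spread} in Section \ref{s:per}, and Theorems \ref{thm:sharp} and \ref{thm:road} in Section \ref{s:road}.

\section{Generalised principal eigenvalues and their properties}\label{s:eig}

\subsection{Comparison and compactness}

We write $w=(u,v)$, and inequalities between pairs are componentwise. Sub- and supersolutions are meant in the weak $H^1_{loc}$ sense. We use the following standard facts; see \cite{BRR1}, and \cite{GMZ} for variable rates.

The Cauchy problem is well posed, and solutions are positive for $t>0$ by the strong maximum principle and Hopf's lemma. For $t\ge1$, bounded solutions and their spatial gradients satisfy uniform H\"older estimates up to the road.

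A subsolution with at most exponential growth (bounded, in the nonlinear case) which starts below a nonnegative supersolution stays below it. To see this, one tests the difference with its positive part times a decaying exponential weight, absorbs the exchange terms by the trace inequality, and applies Gronwall's lemma. The same holds in half-discs and strips, if the pairs are ordered on the artificial boundary. In particular, a bounded solution issued from a stationary sub- or supersolution is monotone in time, and converges locally uniformly to a stationary solution.

Finally, the coupling is cooperative. By Kato's inequality, the componentwise positive part of a solution of the linearised system is therefore a subsolution. It remains one when it is extended by zero across an artificial boundary on which it vanishes.

\subsection{The generalised principal eigenvalue}

Let $\Omega_R:=B_R\cap\Omega$ and $I_R:=(-R,R)$. The next two lemmas are proved in \cite{BDR1} for constant rates.

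\begin{lemma}\label{lem:harnack}
Let $R\ge1$, and let $(\phi,\psi)$ be a positive solution at level $\lambda$ in $\Omega_{4R}$. Then $\phi,\psi\le C\phi(0)$ in $\overline{\Omega}_R$, with $C$ depending only on $R,D,d,c,\mu,\nu$ and on bounds for $|a|$ and $|\lambda|$.
\end{lemma}

\begin{proof}
The function $\phi$ is a positive supersolution of an ordinary differential equation with bounded coefficients. The weak Harnack inequality gives $\|\phi\|_{L^1(I_{3R})}\le C\phi(0)$. Testing the first equation with a cut-off, we get the same bound for $\psi(\cdot,0)$ in $L^1(I_{2R})$, and then for $\phi$ in $L^\infty(I_{2R})$. Now $\psi$ solves a Robin problem with datum $\mu\phi$, so the scalar Harnack inequality up to the boundary gives
\[
\sup_{\Omega_R}\psi\le C\Big(\inf_{\Omega_R}\psi+\|\phi\|_{L^\infty(I_{2R})}\Big)\le C\phi(0).\qedhere
\]
\end{proof}

By the Krein--Rutman theorem, there are a number $\lambda^R$ and a continuous positive solution $\Phi^R$ at level $\lambda^R$ in $\Omega_R$ which vanishes on $\partial B_R$. The resolvent to which the theorem is applied comes from the Lax--Milgram lemma and the trace inequality. The latter also shows that $\lambda^R$ is bounded below independently of $R$.

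\begin{lemma}\label{lem:l1}
We have $\lambda^R\searrow\lambda_1$ as $R\to+\infty$, and there is a positive solution at level $\lambda_1$ in $\Omega$.
\end{lemma}

\begin{proof}
A supersolution at level $\lambda$ which is positive on $\overline\Omega_R$ lies above a multiple of $\Phi^R$. Comparison for large times gives $\lambda\le\lambda^R$. Hence $\lambda^R$ is nonincreasing and $\lambda^R\ge\lambda_1$. Normalise the first component of $\Phi^R$ to be $1$ at the origin. By Lemma \ref{lem:harnack} and elliptic estimates, a subsequence converges to a positive solution at level $\lim\lambda^R$. So $\lim\lambda^R\le\lambda_1$.
\end{proof}

When $\mu=\kappa\nu$ with $\kappa$ constant, we set
\[
Q(\phi,\psi):=\kappa D\int_\R\phi'^2+\int_\Omega\big(d|\nabla\psi|^2-a\psi^2\big)+\int_\R\nu\,(\kappa\phi-\psi|_{y=0})^2 .
\]
If also $c=0$, the eigenvalue problem is symmetric, and $\lambda^R$ is the minimum of $Q(\phi,\psi)/(\kappa\int\phi^2+\int\psi^2)$ over pairs supported in $\overline\Omega_R$. So in that case $\lambda_1\ge0$ implies $Q\ge0$ on compactly supported pairs.

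\subsection{Eigenvalues in periodic media}

Let $\mu,\nu$ and $a(x,y)$ be $\ell$-periodic in $x$. Integrals of periodic functions are taken over one period in $x$.

For $p\in\R$ and $R>0$, the Krein--Rutman theorem gives an algebraically simple eigenvalue $H_R(p)$ and a periodic pair $\Phi_{p,R}=(\phi,\psi)$, with $\phi(0)=1$, such that $e^{-px+H_R(p)t}\Phi_{p,R}$ solves the linearised system in the strip $0<y<R$; compare \cite{GMZ,Zh}. The pair is positive for $y<R$, while $\psi=0$ and $\partial_y\psi<0$ on $y=R$.

The parameter $p$ enters polynomially, and only in lower order terms. By perturbation theory for simple eigenvalues \cite[Chapter VII]{Ka}, $(H_R(p),\Phi_{p,R})$ extends holomorphically to a complex neighbourhood of $\R$, with $\Phi_{p,R}$ taking values in $W^{2,3}\subset C^1$. The eigenpair is also continuous with respect to $a$, and $H_R(p)$ is continuous in $R$. When we integrate the equations, the exchange terms cancel, and we find
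\begin{equation}\label{upper}
H_R(p)\le\max\{D,d\}\,p^2-cp+\max\{\sup a,0\}.
\end{equation}

Now let $a=a(x)$. The pair $(k(p),\chi_p)$ is holomorphic in the same sense, $k$ is convex, and $k(p)\ge dp^2-cp+\min a$. If $c=0$, then $k$ is even, by passing to the adjoint.

\begin{lemma}\label{lem:H}
We have $H_R\nearrow H$ locally uniformly as $R\to+\infty$. The function $H$ is convex and $H\ge k$. For each $p$ there is a positive periodic pair $\Phi_p$ such that $e^{-px+H(p)t}\Phi_p$ solves the linearised system in $\Omega$.
\end{lemma}

\begin{proof}
Let $e^{-px+\gamma t}\Phi$ be a supersolution, with $\Phi$ periodic and positive for $0\le y\le R$. Comparison gives $H_R(p)\le\gamma$. So $H_R$ is nondecreasing in $R$, and it is bounded by \eqref{upper}. Lemma \ref{lem:harnack} provides a limit $\Phi_p$ of $\Phi_{p,R}$, and we conclude that $\lim H_R(p)=H(p)$.

By the arithmetic-geometric mean inequality, a componentwise weighted geometric mean of two positive solutions is a supersolution. Thus $H$ is convex, and Dini's theorem gives the locally uniform convergence.

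Finally, $e^{-px+(k(p)-d\pi^2/R^2)t}\chi_p\sin(\pi y/R)$ solves the linearised field equation and vanishes for $y\in\{0,R\}$. Comparison in the strip gives $H(p)\ge k(p)-d\pi^2/R^2$ for every $R$.
\end{proof}

\begin{lemma}\label{lem:Z}
There is a pair $Z=(Z_0,Z_1)$, lying between two positive constants, such that $KZ$ is a stationary supersolution of \eqref{sys} for all large $K$. In particular, all solutions are bounded. If $\mu,\nu$ are $\ell$-periodic, one can take for $Z$ the unique positive periodic stationary solution, with $Z_0(0)=1$, of the system with $f\equiv0$.
\end{lemma}

\begin{proof}
We go through the cases in \eqref{tech}. If $\mu=\kappa\nu$, take $Z=(1,\kappa)$. If $g\to-\infty$ uniformly, take $Z=(2\sup(\nu/\mu),\,1+e^{-\alpha y})$ with $\alpha$ large.

In the periodic case, apply Lemma \ref{lem:H} with $a\equiv0$. By \eqref{upper}, $0=k(0)\le H(0)\le0$, so $Z:=\Phi_0$ is stationary. Let $(\phi,\psi)$ be any positive periodic stationary solution for $f\equiv0$. The mean of $\psi$ in $x$ is affine in $y$. Its derivative at $y=0$ is zero, as we see by integrating the first equation. So the mean is constant, and by Harnack's inequality $\psi$ lies between two positive constants.

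Let $\theta$ be the largest number with $\theta(\phi,\psi)\le Z$. The difference $Z-\theta(\phi,\psi)$ is either zero or positive. In the second case it has positive infimum, by what we have just proved, and this contradicts the choice of $\theta$.
\end{proof}

\section{Large time behaviour in a general medium}\label{s:gen}

\subsection{Compactly supported data}

The next lemma says that a compactly supported excess over a stationary solution disappears locally. The corresponding property for self-adjoint scalar equations is in \cite{RT}. Here we use a Laplace transform in time, which needs no symmetry.

\begin{lemma}\label{lem:excess}
Let $W=(U,V)$ be a positive stationary solution, or let $W=(0,0)$ and $\lambda_1\ge0$. If $w$ has compactly supported datum $w_0$, then $(w-W)_+\to(0,0)$ locally uniformly.
\end{lemma}

\begin{proof}
Let $W+\hat w$, with $\hat w=(\hat u,\hat v)\ge0$, be the solution with datum $W+w_0$. It lies above $w$, so it suffices to prove that $\hat w\to0$. The pair $\hat w$ solves \eqref{sys} with the reaction term
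\[
g(z,V)\hat v-N,\qquad N:=\big(g(z,V)-g(z,V+\hat v)\big)(V+\hat v)\ge0 .
\]
Let $T(t)$ be the semigroup of the linear system with potential $g(z,V)$. This system has a positive stationary supersolution: it is $W$ in the first case, and it is given by Lemma \ref{lem:l1} in the second.

Fix a closed disc $B\subset\Omega$ and a continuous function $0\le h\le1$, $h\not\equiv0$, supported in $B$. Let $\Gamma(t)$ be the field component of $T(t)(0,h)$ at the centre of $B$. It is positive for $t>0$, and it is bounded, by comparison with the supersolution. Since $w_0$ has compact support, $w_0\le C\,T(1)(0,h)$.

Given $\delta>0$, let $E:=\{\tau>0:\hat v(\tau,\cdot)\ge\delta\text{ on }B\}$. By \eqref{kpp}, there is $\delta'>0$ such that $N(\tau,\cdot)\ge\delta'h$ for $\tau\in E$. Duhamel's formula reads
\[
0\le\hat w(t)=T(t)w_0-\int_0^tT(t-\tau)(0,N(\tau))\,d\tau ,
\]
and it yields
\[
\delta'\int_{E\cap(0,t)}\Gamma(t-\tau)\,d\tau\le C\,\Gamma(t+1).
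\]
Multiply by $e^{-st}$, with $s>0$, and integrate in $t$. Dividing by $\int_0^\infty e^{-st}\Gamma(t)\,dt\in(0,+\infty)$, we get $\delta'\int_Ee^{-s\tau}d\tau\le Ce^{s}$. Letting $s\to0$, we see that $E$ has finite measure.

This holds for all $B$ and $\delta$, and $\hat v$ is uniformly continuous for $t\ge1$. Hence $\hat v\to0$ locally uniformly in $\cO$, and then in $C^1_{loc}$. The boundary condition gives $\hat u\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
The first statement is Lemma \ref{lem:excess}. Let $\lambda_1<0$, and choose $R$ with $\lambda^R<0$. For small $\e>0$, the pair $\e\Phi^R$, extended by zero, is a stationary subsolution of \eqref{sys}. The solution issued from it increases to a positive stationary solution $W_-$. By Lemma \ref{lem:excess}, $W_-$ lies below every positive stationary solution. So it is minimal and does not depend on $\e$.

Any solution $w$ lies above $\e\Phi^R$ at time $1$, for $\e$ small. Therefore
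\begin{equation}\label{liminf}
(W_--w)_+\to(0,0)\quad\text{locally uniformly}.
\end{equation}
For compactly supported data, Lemma \ref{lem:excess} gives the opposite bound.
\end{proof}

\subsection{Extinction and persistence for $c=0$}

Let $c=0$ and $\mu=\kappa\nu$. We use logarithmic cut-offs, as in the Liouville theorem of Berestycki, Caffarelli and Nirenberg \cite{BCN}. For $z_0\in\cO$ and $\rho\ge2$, let $\vartheta$ be equal to $1$ in $B_\rho(z_0)$, to $0$ outside $B_{\rho^2}(z_0)$, and to $\log(\rho^2/|z-z_0|)/\log\rho$ in between. Then, uniformly in $z_0$,
\begin{equation}\label{cap}
\int_\R|\partial_x\vartheta(x,0)|^2+\int_\Omega|\nabla\vartheta|^2\le\frac{C}{\log\rho}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Any given solution lies below the solution $(\bar u,\bar v)$ with datum $K(1,\kappa)$, for $K$ large. The latter decreases to a stationary solution $(U,V)\ge(0,0)$.

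\emph{Step 1: extinction.} Let $\lambda_1\ge0$. Testing the equations with $\kappa\bar u\vartheta^2$ and $\bar v\vartheta^2$, we obtain
\begin{multline*}
\frac12\frac{d}{dt}\Big(\kappa\int_\R\bar u^2\vartheta^2+\int_\Omega\bar v^2\vartheta^2\Big)+Q(\bar u\vartheta,\bar v\vartheta)+\int_\Omega\big(a-g(z,\bar v)\big)\bar v^2\vartheta^2\\
=\kappa D\int_\R\bar u^2|\partial_x\vartheta|^2+d\int_\Omega\bar v^2|\nabla\vartheta|^2 .
\end{multline*}
Here $Q\ge0$, and $(a-g(z,\bar v))\bar v^2$ is nonincreasing in time. Integrating over $(0,t)$ and using \eqref{cap}, we find
\[
\int_{B_\rho(z_0)\cap\Omega}\big(a-g(z,\bar v(t))\big)\bar v(t)^2\le C\Big(\frac{\rho^4}{t}+\frac1{\log\rho}\Big),
\]
with $C$ independent of $z_0,\rho,t$. Let $t\to+\infty$ and then $\rho\to+\infty$. By \eqref{kpp} we get $V\equiv0$, and then $U\equiv0$ by the boundary condition.

The estimate is uniform in $z_0$, and $\bar v(t)$ is uniformly Lipschitz for $t\ge1$. So under \eqref{unif} we have $\bar v\to0$ uniformly. The first equation then gives $\bar u\to0$ uniformly, because $\inf\mu>0$.

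\emph{Step 2: persistence.} Let $\lambda_1<0$, and let $(U_-,V_-)\le(U,V)$ be the minimal positive stationary solution. By \eqref{liminf}, it is enough to show that the two coincide. The functions $s_0:=1-U_-/U$ and $s:=1-V_-/V$ take values in $[0,1)$ and satisfy
\[
\left\{
\begin{array}{ll}
-\kappa D\,(U^2s_0')'=\mu UV(s-s_0) & \text{on }y=0,\\
-d\operatorname{div}(V^2\nabla s)=-VV_-\big(g(z,V_-)-g(z,V)\big) & \text{in }\Omega,\\
-dV^2\partial_ys=\mu UV(s_0-s) & \text{on }y=0.
\end{array}\right.
\]
We test with $s_0\vartheta^2$ and $s\vartheta^2$, and use $\nabla s\cdot\nabla(s\vartheta^2)\ge-s^2|\nabla\vartheta|^2$ and its analogue for $s_0$. Since $U$ and $V$ are bounded, \eqref{cap} gives
\[
\int_\R\mu UV(s-s_0)^2\vartheta^2+\int_\Omega VV_-\big(g(z,V_-)-g(z,V)\big)s\,\vartheta^2\le\frac{C}{\log\rho}.
\]
Both integrands are nonnegative, and the second is positive wherever $s\vartheta>0$. Letting $\rho\to+\infty$, we conclude that $s\equiv0$ and $s_0\equiv0$.
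\end{proof}

\section{Large time behaviour in a periodic medium}\label{s:per}

Throughout this section the medium is periodic.

\subsection{Stationary solutions}

We first recall the behaviour of the field equation in the whole plane,
\begin{equation}\label{field}
\partial_tv-d\Delta v-c\,\partial_xv=f(x,v).
\end{equation}
The solution issued from a large constant decreases uniformly to a periodic stationary solution $P(x)\ge0$. This vanishes if $k(0)\le0$. If $k(0)>0$, it is positive and is also the limit of the solution issued from $\e\chi_0$. (This is the logistic equation on a circle; see \cite{BHR}, whose argument is unaffected by the drift.) By comparison, every bounded nonnegative entire solution of \eqref{field} is at most $P$, and equals $P$ if its infimum is positive.

\begin{lemma}\label{lem:order}
Let $W=(U,V)$ be a positive periodic stationary solution. Then $V(x,y)-P(x)\to0$ as $y\to+\infty$. Moreover $W\le W'$ if $W'$ is another such solution, or if $H(0)\le0$ and $W'$ is any positive multiple of $\Phi_0$.
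\end{lemma}

\begin{proof}
Limits of vertical translates of $V$ solve \eqref{field}, so for the first claim we need only show that $\inf V>0$ when $k(0)>0$. Take $R$ with $d\pi^2/R^2<k(0)$. For small $\e$, the functions $\e\chi_0(x)\sin(\pi(y-h)/R)$ are stationary subsolutions of \eqref{field} in the strips $h<y<h+R$, and the one with $h=0$ lies strictly below $V$. By periodicity and the strong maximum principle, no contact can occur as $h$ increases. So $\inf V>0$.

Now write $W'=(U',V')$; it is a supersolution of \eqref{sys}. Let $\theta$ be the largest number in $(0,1]$ such that $\theta U\le U'$ and $\theta V\le V'$ on $y=0$. We claim that $\theta V\le V'$ in $\Omega$.

Set $\tilde V:=V'$ if $k(0)>0$, and $\tilde V:=V'+\e\chi_0$ if $k(0)\le0$. This is a supersolution of \eqref{field}, since $f(x,s+s')\le f(x,s)+as'$ by \eqref{kpp}. If $k(0)>0$ then $H(0)>0$, so $W'$ is a solution and $V'-P\to0$. In both cases, therefore, $\liminf_{y\to+\infty}\tilde V/V\ge1$. If $\theta':=\inf\tilde V/V$ were less than $\theta$, it would be attained at an interior point. But $\theta'V$ is a strict subsolution by \eqref{kpp}, so this contradicts the strong maximum principle. Letting $\e\to0$, we get the claim.

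If $\theta<1$, then $\theta W\le W'$ and $\theta V$ is a strict subsolution in the field. The strong maximum principle and Hopf's lemma make both inequalities strict on $y=0$, against the choice of $\theta$. So $\theta=1$.
\end{proof}

\begin{lemma}\label{lem:liouville}
If $H(0)\le0$, extinction occurs. If $H(0)>0$, there is a unique positive periodic stationary solution $(U,V)$. Every bounded nonnegative entire solution of \eqref{sys} lies below it, and equals it if $\inf_{t\in\R,\,x\in\R,\,0\le y\le1}v>0$.
\end{lemma}

\begin{proof}
The solution issued from $KZ$ is periodic in $x$ and decreases to a periodic stationary solution. If $H(0)\le0$, this limit is zero by Lemma \ref{lem:order}. The convergence is uniform: along sequences $t_n,y_n\to+\infty$, the translates converge to entire solutions of \eqref{field}, and these vanish because $k(0)\le H(0)\le0$.

If $H(0)>0$, choose $R$ with $H_R(0)>0$. For small $\e$, the pair $\e\Phi_{0,R}$, extended by zero, is a stationary subsolution. By Lemma \ref{lem:order}, the solutions issued from $\e\Phi_{0,R}$ and from $KZ$ have the same limit $(U,V)$, which is the only positive periodic stationary solution.

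A bounded entire solution is below $KZ$ at all times, for $K$ large. Under the lower bound in the statement, it is also above $\e\Phi_{0,R}$ at all times, for $\e$ small, by \eqref{pos} below. We conclude by comparison, starting from arbitrarily negative times.
\end{proof}

We have used the following quantitative form of positivity. For a nonnegative solution $w=(u,v)$ and $z_0\in\cO$, set
\[
m(t,z_0):=\inf_{B_1(z_0)\cap\Omega}v(t,\cdot).
\]
For every $r>0$ there is $\sigma>0$, depending on $w$ only through its supremum, such that
\begin{equation}\label{pos}
w(t+1,\cdot)\ge\sigma\,m(t,z_0)\quad\text{in }B_r(z_0)\cap\cO .
\end{equation}
Indeed, $w$ is a supersolution of the linear system with a constant negative potential. We compare it with the solution of that system issued from a fixed cut-off centred at $z_0$. If $z_0$ is within distance $r+1$ of the road, periodicity reduces the matter to a compact set of centres. Otherwise we use the Dirichlet problem in $B_{r+1}(z_0)$.

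\subsection{Travelling subsolutions}

A star denotes the Legendre transform. We set
\[
L:=H^*,\qquad F(p,q):=k(p)+dq^2,\qquad\text{so that}\quad F^*(\eta)=k^*(\eta_1)+\frac{\eta_2^2}{4d}.
\]
We build compactly supported subsolutions from complex exponents. This device was used in \cite{BRR1} for the homogeneous system and in \cite{BHN} for periodic scalar equations.

\begin{lemma}\label{lem:bump}
For $A,\e>0$ there are $\rho>1$ and $\beta>0$ with the following property. Let $x_0\in\R$, and let either
\begin{enumerate}
\item[(i)] $\gamma(t)=(x_0+t\xi,0)$ and $\Lambda=L(\xi)$, where $|\xi|\le A$, or
\item[(ii)] $\gamma(t)=(x_0,\rho)+t\eta$ and $\Lambda=F^*(\eta)$, where $|\eta|\le A$ and $\eta_2\ge0$.
\end{enumerate}
Then there is a pair $b(t)$, with $0\le b\le1$ and support in $B_\rho(\gamma(t))$, such that $e^{-(\Lambda+\e)t}b$ is a subsolution of the linearised system for $t\ge0$, and the field component of $b(t)$ is at least $\beta$ in $B_1(\gamma(t))\cap\Omega$.
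\end{lemma}

\begin{proof}
(i) Choose $J>0$ with $H(\pm J)-H(0)>(A+2)J$. By Lemma \ref{lem:H} and the mean value theorem, we can fix $R\ge2$ such that $H_R\ge H-\e/2$ on $[-J,J]$, and $H_R'$ takes on this interval a value above $A+1$ and a value below $-A-1$.

As $\omega\to0^+$, uniformly in $p\in[-J,J]$, we have
\[
\frac{\operatorname{Im}H_R(p+i\omega)}{\omega}\to H_R'(p),\qquad \operatorname{Re}H_R(p+i\omega)\to H_R(p),\qquad r:=\frac{\Phi_{p+i\omega,R}}{\Phi_{p,R}}-1\to0.
\]
The quotient is componentwise. Its convergence is uniform in the strip, because the eigenfunctions converge in $C^1$, they vanish on $y=R$, and the limit has nonzero normal derivative there. Fix $\omega\in(0,1/2)$ for which the three errors are at most $1$, $\e/2$ and $1/4$ respectively. By the intermediate value theorem, there is $p\in[-J,J]$ with $\operatorname{Im}H_R(p+i\omega)=\omega\xi$.

Put $s:=x-x_0-t\xi$ and $\alpha:=p\xi-\operatorname{Re}H_R(p+i\omega)$. Then $\alpha\le p\xi-H(p)+\e\le L(\xi)+\e$. The pair
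\[
\operatorname{Re}\Big[e^{-(p+i\omega)(x-x_0)+H_R(p+i\omega)t}\,\Phi_{p+i\omega,R}\Big]=e^{-\alpha t}\,e^{-ps}\,\Phi_{p,R}\operatorname{Re}\big[e^{-i\omega s}(1+r)\big]
\]
solves the linearised system in the strip. The last factor is at most $-3/4$ for $s=\pm\pi/\omega$, and at least $1/2$ for $|s|\le1$.

Let $b$ be a small multiple of the positive part of $e^{-ps}\Phi_{p,R}\operatorname{Re}[e^{-i\omega s}(1+r)]$ in $\{|s|\le\pi/\omega,\ y\le R\}$, and let $b=0$ elsewhere. Then $e^{-\alpha t}b$ is a subsolution, and hence so is $e^{-(\Lambda+\e)t}b$. All constants are uniform, since $p$ stays in a compact set.

(ii) Perform the same construction in the variable $x$ alone, with $k,\chi_p,\eta_1$ in place of $H_R,\Phi_{p,R},\xi$. It gives a decay rate $\alpha\le k^*(\eta_1)+\e/2$. Multiply the result by
\[
\exp\Big(-\frac{\eta_2y'}{2d}-\Big(\frac{\eta_2^2}{4d}+\frac{d\pi^2}{4R^2}\Big)t\Big)\cos\frac{\pi y'}{2R},\qquad y':=y-\rho-t\eta_2\in[-R,R].
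\]
This factor solves $\partial_tY=d\,\partial_{yy}Y$ and vanishes for $y'=\pm R$. Take $R\ge2$ with $d\pi^2/(4R^2)\le\e/2$, and $\rho>R+\pi/\omega$. The support then avoids the road, and we take the road component to be zero.
\end{proof}

\begin{lemma}\label{lem:step}
Let $w$ be a solution and let $A,\e>0$. There is $\sigma>0$ such that
\begin{equation}\label{step}
m(t+T+2,\,z_0+T\zeta)\ge\sigma\min\big\{1,\ m(t,z_0)\,e^{-(\Lambda+2\e)T}\big\}
\end{equation}
for all $t,T\ge0$ and all $z_0$ on the road. Here $(\zeta,\Lambda)$ is either $((\xi,0),L(\xi))$ or $(\eta,F^*(\eta))$, with $\xi,\eta$ as in Lemma \ref{lem:bump}.
\end{lemma}

\begin{proof}
Choose $\delta_0>0$ with $g(x,s)\ge a(x)-\e$ for $s\le\delta_0$. For $0<\delta\le\delta_0$, the function $\min\{\delta_0,\delta e^{-(\Lambda+2\e)\tau}\}$ has logarithmic derivative at most $-(\Lambda+2\e)$. So its product with $b(\tau)$ is a subsolution of \eqref{sys}. By \eqref{pos} with $r=2\rho$, this subsolution starts below $w(t+1)$ if $\delta$ is a suitable small multiple of $m(t,z_0)$. Compare up to $\tau=T$, and apply \eqref{pos} once more, at the point $\gamma(T)$.
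\end{proof}

\subsection{The invaded region}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
\emph{Step 1: a dual description of $\W$.}
By definition $\{L\le0\}=[\xi_-,\xi_+]$. Since $L$ is finite and convex, with $\min L=-H(0)<0$, we have $\xi_-<\xi_+$ and $L<0$ in $(\xi_-,\xi_+)$.

The function $G$ is convex, because $\xi_\pm$ are subgradients of $H$ at $p_\pm$. Also $G^*=L_+:=\max\{L,0\}$. Indeed, $G^*\ge L_+$ follows from $G\le H$ and $G(0)=0$; the converse holds because $p\xi-G(p)$ is linear on $[p_-,0]$ and on $[0,p_+]$.

Set $M(p,q):=\max\{G(p),F(p,q)\}$, so that $\W=\{M^*\le0\}\cap\cO$. This set is convex and compact. The conjugate of the maximum of two finite convex functions is the convex hull of their conjugates, with the infimum attained \cite[Theorem 16.5]{Ro}. Thus
\begin{equation}\label{dual}
M^*(\zeta)=\min\big\{\tau L_+(\xi)+(1-\tau)F^*(\eta):\ \tau\in[0,1],\ \zeta=\tau(\xi,0)+(1-\tau)\eta\big\}.
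\end{equation}
Taking $\tau=1$ shows that $[\xi_-,\xi_+]\times\{0\}\subset\W$. Taking $(p,q)=(p_\pm,0)$ in \eqref{W} shows that $\W\subset[\xi_-,\xi_+]\times[0,+\infty)$.

If $k(0)\le0$, then $F^*(\eta)>0$ whenever $\eta_2\ne0$, and \eqref{dual} shows that $\W$ is the segment. If $k(0)>0$, then $M^*$ takes negative values. It is finite, convex and even in its second variable, so the relative interior of $\W$ is $\{M^*<0\}\cap\cO$.

\emph{Step 2: the upper bound.}
By comparison, $w\le C_p\,e^{-px+H(p)t}\Phi_p$ for every $p$. On the road this improves to
\begin{equation}\label{trace}
u(t,x)+v(t,x,0)\le C_p\,e^{-px+G(p)t}.
\end{equation}
Indeed, for $0\le p\le p_+$ the boundedness of $w$ gives
\[
u+v|_{y=0}\le C\min\{1,e^{-p_+(x-\xi_+t)}\}\le Ce^{-p(x-\xi_+t)},
\]
and the range $p_-\le p\le0$ is similar.

The function $Ce^{-px-qy+M(p,q)t}\chi_p(x)$ is a supersolution of \eqref{field}. For $C$ large it lies above $v$ at $t=0$, and also on $y=0$ by \eqref{trace}. The scalar comparison principle shows that it lies above $v$ everywhere. By compactness, the set $\{\zeta\in\cO:\operatorname{dist}(\zeta,\W)\ge\e\}$ is covered by finitely many half-planes $\{(p,q)\cdot\zeta\ge M(p,q)+\delta\}$ with $\delta>0$. This proves statement 1 for $v$. For $u$, it follows from \eqref{trace} with $p=p_\pm$.

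\emph{Step 3: the lower bound.}
Let $\xi$ range in a compact subset of $(\xi_-,\xi_+)$, and choose $\e$ with $L(\xi)\le-2\e$ there. Then \eqref{step} gives
\begin{equation}\label{low1}
m(T+3,(T\xi,0))\ge\sigma\min\{1,m(1,0)\}>0\quad\text{for all }T\ge0 .
\end{equation}

Now let $k(0)>0$, and let $\zeta_0\in\cO$ satisfy $M^*(\zeta_0)<0$. Take $\tau,\xi$ optimal in \eqref{dual} for $\zeta_0$; necessarily $\tau<1$. For $\zeta\in\cO$ close to $\zeta_0$, set $\eta:=(\zeta-\tau(\xi,0))/(1-\tau)$. Then $\eta$ is bounded, $\eta_2\ge0$, and
\[
\tau L_+(\xi)+(1-\tau)F^*(\eta)\le-2\e
\]
for some fixed $\e>0$. We apply \eqref{step} first along the road, for a time $\tau T$, and then in the field, for a time $(1-\tau)T$. With $\sigma':=\sigma\min\{1,m(1,0)\}$, this gives
\begin{equation}\label{low2}
m(T+5,T\zeta)\ge\sigma\min\Big\{1,\ \sigma'e^{-(L_+(\xi)+2\e)\tau T}e^{-(F^*(\eta)+2\e)(1-\tau)T}\Big\}\ge\sigma\min\{1,\sigma'\}.
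\end{equation}
By a finite covering, such a bound holds uniformly for $\zeta$ in any compact subset of the relative interior of $\W$.

\emph{Step 4: convergence.}
Let $t_n\to+\infty$, and let $z_n=(x_n,y_n)$ belong to the region in statement 2 or 3 at time $t_n$. Translate $w$ by $t_n$ in time and by $\ell\lfloor x_n/\ell\rfloor$ in $x$. Passing to a subsequence, there are two cases.

If $y_n$ is bounded, the translates converge to an entire solution of \eqref{sys}. By \eqref{low1} on a slightly larger interval, it satisfies the lower bound in Lemma \ref{lem:liouville}. So it equals $(U,V)$.

If $y_n\to+\infty$, translate also by $y_n$. The limit is an entire solution of \eqref{field}. It vanishes if $k(0)\le0$. If $k(0)>0$, it has positive infimum, by \eqref{low2} on a slightly larger compact set. In both cases it equals $P$, which is also the limit of $V$ by Lemma \ref{lem:order}.

Thus $w-(U,V)\to0$ along the sequence, and statements 2 and 3 follow.
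\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
The pair $e^{-px}\Phi_p$ shows that $\lambda_1\ge-H(p)$ for all $p$. Conversely, compare the subsolution of Lemma \ref{lem:bump}(i), for $\xi=0$, with a positive solution at level $\lambda_1$. This gives $\lambda_1\le L(0)+\e=-\min H+\e$ for every $\e>0$. So $\lambda_1=-\min H$.

Statement 1, and the existence and uniqueness of $(U,V)$, are in Lemma \ref{lem:liouville}. In case 2, $(U,V)$ rules out extinction, and Theorem \ref{thm:loc} rules out persistence.

In case 3 we have $\xi_-<0<\xi_+$. By Theorem \ref{thm:spread}, solutions with compactly supported data converge locally uniformly to $(U,V)$. Any solution lies between one of these and the solution issued from $KZ$, so it has the same limit. This applies in particular to positive stationary solutions.
\end{proof}

\begin{remark}\label{rem}
(a) If $k(0)>0$, then $\W$ contains $\{F^*\le0\}\cap\cO$, the region invaded without the road. The two sets have the same height $2\sqrt{dk(0)}$, as one sees by taking $p=0$ in \eqref{W}.

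(b) Let $c=0$ and $k(0)>0$. Then $H(p)\ge k(p)\ge k(0)$, and integrating the road equation gives $H(p)\ge Dp^2-\max\mu$. Together with \eqref{upper}, this yields
\[
k(0)\sqrt{\frac{D}{k(0)+\max\mu}}\le\pm\xi_\pm\le2\sqrt{\max\{D,d\}\max a}.
\]
So the road accelerates the invasion when $D$ is large, and the speed is of order $\sqrt D$.

(c) The proof of Theorem \ref{thm:road} gives media with $k(0)<0<H(0)$. For them $\W$ is a segment. With $H$ in place of $G$, formula \eqref{W} would give a set with nonempty interior, because $(\max\{H,F\})^*$ is continuous and is negative at $(\xi,0)$ for $\xi_-<\xi<\xi_+$.
\end{remark}

\section{The role of the climate and of the exchange rates}\label{s:road}

\subsection{Proof of Theorem \ref{thm:sharp}}

\emph{Step 1: the case $c\neq0$.} Let $a$ be a constant with $0<a<c^2/(4\max\{D,d\})$. By \eqref{upper} we have $\min H<0$, while $H(0)\ge k(0)=a>0$. Theorem \ref{thm:per} gives the result.

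\emph{Step 2: a drift in a strip.} From now on $c=0$ and $\mu/\nu$ is not constant. We show that a suitable potential converts the imbalance between the rates into a drift.

Let $h(y)$ be smooth and positive on $[0,2)$, with $h=1$ on $[0,1]$ and $h=2-y$ near $y=2$. Let $\zeta(x,y)$ be smooth, periodic in $x$, and supported away from the boundary of the strip $0<y<1$. For small $\e,\delta\ge0$, set
\[
\psi^*:=h+\e\zeta,\qquad a:=\delta-d\,\frac{\Delta\psi^*}{\psi^*}.
\]
We test the equations for $\Phi_{p,2}=(\phi,\psi)$ with $1$ and $\psi^*$. The exchange terms cancel, and we find
\begin{multline}\label{ident}
H_2(p)\Big(\int\phi+\iint\psi\psi^*\Big)=p^2\Big(D\int\phi+d\iint\psi\psi^*\Big)\\+2dp\,\e\iint\psi\,\partial_x\zeta+\delta\iint\psi\psi^* .
\end{multline}

Let $(\phi^0,\psi^0)$ be the eigenfunction for $p=\e=\delta=0$. It is stationary by \eqref{ident}, and $\psi^0$ is harmonic for $0<y<1$. Suppose that $\psi^0$ does not depend on $x$ there. Then it is affine in $y$, and
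\[
-D(\phi^0)''=\nu\psi^0-\mu\phi^0=d\,\partial_y\psi^0\quad\text{on }y=0
\]
is a constant. By periodicity this constant is zero. So $\phi^0$ is constant, and so is $\mu/\nu$, a contradiction.

We can therefore choose $\zeta$ with $\iint\psi^0\partial_x\zeta>0$. For $\delta=0$ and small $\e>0$, \eqref{ident} and the continuity of the eigenfunction give $H_2(0)=0<H_2'(0)$. Hence $H_2(p)<0$ for some $p<0$. For small $\delta>0$ this inequality survives, while $H_2(0)>0$ by \eqref{ident}. Fix such $\e,p,\delta$, and fix $R<R'<2$ with $H_R(0)>0$.

\emph{Step 3: extension to the half-plane.} Extend $a$ by the constant $\delta$ for $y\ge2$. Let $\vartheta(y)\ge0$ be smooth, equal to $0$ for $y\le R$ and to $1$ for $y\ge R'$. Put $\tilde a:=a-N\vartheta$.

Keep the pair $\Phi_{p,2}$ for $y\le R'$, and continue its field component smoothly to a positive periodic function which equals $1$ for $y\ge2$. Call the result $\tilde\Phi$. For $N$ large, $e^{-px}\tilde\Phi$ is a supersolution at level $-H_2(p)$ for the potential $\tilde a$. So $\lambda_1>0$ for $f=v(\tilde a-v)$.

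On the other hand, $\tilde a=a$ for $y\le R$, and $H_R(0)>0$. So a small multiple of $\Phi_{0,R}$, extended by zero, is a stationary subsolution. The solution issued from it increases to a positive stationary solution. \qed

\subsection{Proof of Theorem \ref{thm:road}}

\emph{Step 1: the first statement.} We always have $\lambda_1\le\lambda^0$, as in \cite[Theorem 1.4]{Af}. Indeed, a positive solution at level $\lambda_1$ shows that $\lambda_1$ is at most the Dirichlet principal eigenvalue of any disc in $\Omega$. These eigenvalues tend to $\lambda^0$ as the radius grows, because $a$ does not depend on $y$.

Conversely, let $\mu=\kappa\nu$, and write $\Phi^R=e^{-cx/(2d)}(\phi,\psi)$. Testing the equations for $(\phi,\psi)$ with $\kappa\phi$ and $\psi$, we obtain
\[
\lambda^R\Big(\kappa\int\phi^2+\int\psi^2\Big)=Q(\phi,\psi)+\frac{c^2}{4d}\int\psi^2+\frac{\kappa c^2(2d-D)}{4d^2}\int\phi^2 .
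\]
If $c=0$ or $D\le2d$, the right-hand side is at least $\lambda^0\int\psi^2$, by the definition of $\lambda^0$ on each horizontal line. So $\lambda^0\ge0$ implies $\lambda_1\ge0$.

\emph{Step 2: a reduction.} For the second statement, it suffices to find a periodic $a(x)$ with $\lambda^0\ge0$, such that $k$ is nonnegative and vanishes at a single point $p_0$, where $H(p_0)>0$. Indeed, $H\ge k$ then gives $\min H>0$. Replacing $a$ by $a-\delta$ raises $\lambda^0$ by $\delta$ and lowers $H$ by at most $\delta$. So for small $\delta>0$, Theorem \ref{thm:per} gives persistence for $f=v(a-\delta-v)$.

\emph{Step 3: the case $c\ne0$, $D>2d$.} Take $a=c^2/(4d)$. Then $\lambda^0=0$ and $k(p)=d(p-p_0)^2$, with $p_0=c/(2d)$. Suppose that $H(p_0)=0$, and write $\Phi_{p_0}=(\phi,\psi)$. The function $\psi$ is harmonic. Its mean in $x$ is positive and affine in $y$, hence nondecreasing. So $\int(\nu\psi|_{y=0}-\mu\phi)\ge0$. Integrating the road equation, we get
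\[
0\ge Dp_0^2-cp_0=\frac{c^2(D-2d)}{4d^2},
\]
which is false.

\emph{Step 4: the case $c=0$, $\mu/\nu$ not constant.} Let $Z$ be the periodic solution in Lemma \ref{lem:Z}. Its component $Z_0$ is not constant. Otherwise $\partial_yZ_1=0$ on the road, so $Z_1$ would be constant by reflection and Liouville's theorem, and $\mu/\nu$ would be constant too.

For small $\e>0$, set $\chi:=1-\e Z_0$ and $a:=-d\chi''/\chi$. Then $k(0)=0$, and $\lambda^0\ge0$ because $\int(d\psi'^2-a\psi^2)=d\int\chi^2((\psi/\chi)')^2$. Since $k$ is even, convex, analytic and superlinear, it is positive away from $p_0=0$.

Suppose that $H(0)=0$ along a sequence $\e\to0$, and write $\Phi_0=(\phi,\psi)$, with $\phi(0)=1$. The function $y\mapsto\int\chi\psi\,dx$ is positive and affine, hence nondecreasing. Therefore
\[
0\le\int\chi\,(\nu\psi|_{y=0}-\mu\phi)=-D\int\chi\phi''=-\e D\int Z_0'\phi'.
\]
By Lemma \ref{lem:harnack} and the uniqueness in Lemma \ref{lem:Z}, $\phi\to Z_0$ in $C^1$ as $\e\to0$. We obtain $\int(Z_0')^2\le0$, a contradiction. So $H(0)>0$ for small $\e$, and the proof is complete. \qed

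\end{document}
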